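\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\ox}{\otimes}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\cc}{\mathbf c}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Minimal affinizations in type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use three-term inequalities between truncated characters to classify the minimal affinizations of irregular highest weight for the quantum affine algebras of type $D_n$. This completes, for the classical Lie algebras, the classification begun by Chari and Pressley.
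\end{abstract}
\maketitle

\section{Introduction}
Minimal affinizations are the smallest simple modules of a quantum affine algebra with a prescribed highest weight. Outside type A they take the place of evaluation modules, and they include the Kirillov-Reshetikhin (KR) modules. An account of their role can be found in the survey \cite{CH}.

The problem of finding their Drinfeld polynomials was posed by Chari \cite{C95}. It was solved in \cite{C95,CP95,CP96a} for all highest weights but the \emph{irregular} ones: those, in types D and E, which vanish at the trivalent node and are non-zero on each of the three arms. Irregular weights in type $D_4$ were studied in \cite{CP96b}, where the number of minimal affinizations was found to grow with the weight. Moura and Pereira took up the irregular case in work going back to the thesis \cite{P}. They described a family of tensor products in type A which bears on it \cite{MP1}, and showed that certain natural candidates are not minimal, which finished type $D_4$ \cite{MP2}. To our knowledge the classification has remained open in type $D_n$ for every $n\geq5$.

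In this paper we give the classification for all $n$ and all irregular weights.

\medskip
One step of our method parallels the extended T-systems of Mukhin and Young \cite{MY2}. They study a simple module $T$ through the modules $L$, $R$ and $B$ obtained by deleting one end, the other end, and both ends of its highest monomial, and they compare $T\ox B$ with $L\ox R$. The monomials which concern us are products of three blocks, one for each arm, and we delete whole blocks. An exact three-term relation is then too much to expect. However, Chari's order only sees the highest weights at which two characters differ, and near the highest weight the comparison survives (Theorem \ref{three}). Suppose the deleted blocks do not interact. If the remaining block lies between them, as it does in a snake, then $T\ox B$ and $L\ox R$ agree down to an explicit weight. If it lies to one side of both, then $T\ox B$ becomes larger before that weight is reached.

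To use this we must know the first weight at which the tensor product of two blocks is larger than its top composition factor. We call it their \emph{contact}. We compute it from the $q$-characters of the spin KR modules, which are thin and special and have a description by non-overlapping paths like that of \cite{MY1}. The minimal affinizations are, roughly, those whose three contacts cannot be improved simultaneously, and the three-term comparison decides the ties.

\medskip
The answer is Theorem \ref{main}. It lists five families of Drinfeld polynomials. The first three consist of minimal affinizations, and minimality in the last two is decided by comparing explicit triples of elements of the root lattice. Some of its features are invisible in type $D_4$. For example, in type $D_6$ the module
\begin{equation}\label{d6}
L(Y_{5,0}Y_{5,2}Y_{5,4}\;Y_{1,6}Y_{1,8}Y_{1,10}\;Y_{6,12}Y_{6,14}Y_{6,16})
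\end{equation}
is a minimal affinization, although no two of its three strings form one.

We do not settle type E. Theorem \ref{three} holds there, but the KR modules one would need are not thin, and we have not computed the contacts.

\medskip
Section \ref{sec:back} collects the facts we use. Contacts are defined in Section \ref{sec:conf}, and Section \ref{sec:main} states the classification and works out some special cases. The three-term inequalities are proved in Section \ref{sec:three}, the contacts are computed in Section \ref{sec:piles}, and the two are combined in Section \ref{sec:proof}. Appendix \ref{app} contains the proof of a statement on truncated tensor products.

\section{Background}\label{sec:back}
\subsection{Cartan data}
Let $\g$ be a simply-laced complex simple Lie algebra with set of nodes $I$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Let $Q^+=\sum_i\mathbb Z_{\geq0}\alpha_i$, ordered coefficientwise, with join $\vee$ and meet $\wedge$. We say $\beta$ is \emph{above} $\beta'$ if $\beta\geq\beta'$. A subset $S\subset Q^+$ is a \emph{lower set} if $\beta'\leq\beta\in S$ implies $\beta'\in S$. A \emph{path} in $Q^+$ is the sum of the simple roots along a path in the Dynkin diagram.

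\subsection{Quantum affine algebras}
Fix $q\in\mathbb C^*$, not a root of unity, and a value of $\log q$. Let $U=\bigoplus_\beta U_\beta$ be the quantum loop algebra of $\g$, graded by the root lattice. It contains $U_q(\g)$. Let $B^\pm$ be the subalgebra generated by the Drinfeld generators $x^\pm_{i,r}$, $h_{i,r}$, $k_i^{\pm1}$. Then $U=B^-B^+=B^+B^-$. Of the two opposite coproducts we take the one for which \cite{D}
\begin{equation}\label{tri}
\Delta(B^+)\subset\bigoplus_{\beta\in Q^+}U\ox U_\beta,\qquad
\Delta(B^-)\subset\bigoplus_{\beta\in Q^+}U_{-\beta}\ox U.
\end{equation}

\subsection{Finite-dimensional modules and $q$-characters}\label{ssec:mod}
We write $Y_{i,u}$ for the variable $Y_{i,q^u}$ of \cite{FR}, and $A_{i,u}=Y_{i,u-1}Y_{i,u+1}\prod_{j\sim i}Y_{j,u}^{-1}$. The simple finite-dimensional modules of type 1 are the $L(m)$, with $m$ a dominant monomial. For a simple module $M$ we write $m_M$ for its highest monomial and $v_M$ for a highest vector, and we put $M*N=L(m_Mm_N)$. The module $M$ is \emph{thin} if its $q$-character $\chi_q(M)$ is multiplicity-free, \emph{special} if $\chi_q(M)$ has one dominant monomial, and \emph{real} if $M\ox M$ is simple. The KR modules $L(Y_{i,u}Y_{i,u+2}\cdots Y_{i,u+2k})$ are real \cite{C02} and special \cite{N}.

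Let $V$ be a subquotient of a tensor product of simple modules whose highest weights add up to $\la$. We denote by $V_\beta$ its space of weight $\la-\beta$, and call $\beta$ the \emph{degree}. Put $V_S=\bigoplus_{\beta\in S}V_\beta$ and $\ch V=\sum_\beta\dim V_\beta\,e^\beta$. Inequalities between such sums are coefficientwise. The following two facts are standard \cite{C95,CP96a}.

\emph{Restriction.} For $J\subset I$, the part of $L(m)$ in degrees supported on $J$ is the simple module of the subalgebra attached to $J$ whose highest monomial is the $J$-part of $m$. We call it $L(m)$ \emph{over $J$}. In particular $\dim L(m)_\beta$ is multiplicative over the connected components of $\supp\beta$.

\emph{Symmetries.} For $z\in\mathbb C^*$ there is a shift $V\mapsto V_z$, which multiplies all spectral parameters by $z$. Duality followed by the Cartan involution is an exact contravariant functor $V\mapsto V^\vee$ with $(V\ox V')^\vee\cong V^\vee\ox V'^\vee$. Up to a fixed shift, $L(m)^\vee\cong L(\overline m)$, where the \emph{reflection} $m\mapsto\overline m$ is given by $Y_{i,u}\mapsto Y_{i,-u}$. Both operations preserve $\ch$.

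We shall use two consequences of \eqref{tri}; compare \cite{H}.
\begin{lem}\label{gen}
Let $M,N$ be simple and $S$ a lower set.
\begin{enumerate}[(i)]
\item $(N\ox M)_S$ is contained in $B^-(N_S\ox v_M)$, and also in $U(v_N\ox M_S)$.
\item The kernel of the projection $\mathrm{pr}:M\ox N\to v_M\ox N$ is stable under $B^-$, and contains no non-zero subspace stable under $B^+$.
\end{enumerate}
\end{lem}
\begin{proof}
As for any Hopf algebra with invertible antipode, $N\ox v_M$ generates $N\ox M$. It is stable under $B^+$ by \eqref{tri}, so $N\ox M=B^-(N\ox v_M)$, and we compare degrees. The second inclusion follows in the same way from the images of $B^\pm$ under the antipode.

The first claim in (ii) is immediate from \eqref{tri}. A $B^+$-stable subspace of $\ker\mathrm{pr}$ therefore generates a submodule inside $\ker\mathrm{pr}$. The first tensor components of this submodule span a submodule of $M$ which misses $v_M$, and so is zero.
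\end{proof}

\subsection{Truncated tensor products}
For simple $M,N$, let $R_{N,M}(z):N_z\ox M\to M\ox N_z$ be the intertwiner with $v_N\ox v_M\mapsto v_M\ox v_N$. It is rational in $z$. It comes from the universal $R$-matrix, so it is compatible with tensor products, submodules and quotients. Its inverse is $R_{M,N}(z^{-1})$ and its transpose is $R_{M^\vee,N^\vee}(z)$. We call it \emph{regular on $S$} if it has no pole at $z=1$ in the degrees belonging to $S$, and \emph{regular} if this holds for $S=Q^+$.

Let $w\in N$ be a joint eigenvector of the $k_i$ and $h_{i,r}$ with monomial $m_N\prod A_{i,u}^{-v_{i,u}}$. Only the Cartan factor of the universal $R$-matrix contributes to $\mathrm{pr}\,R_{N,M}(z)(w\ox v_M)$. By \cite{FR} and \cite[\S6]{FM} this vector is, up to a non-zero constant,
\[
\prod\frac{1-zq^{u'-u-1}}{1-zq^{u'-u+1}}\;\,v_M\ox w,
\]
the product being over all pairs of a factor $A_{i,u'}^{-1}$ of the monomial of $w$ and a factor $Y_{i,u}$ of $m_M$ at the same node. The order of its pole at $z=1$ is thus $o(v,m_M)$, where
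\begin{equation}\label{o}
o(v,m)=\sum_{\text{factors }Y_{i,u}\text{ of }m}(v_{i,u-1}-v_{i,u+1}).
\end{equation}

Define the \emph{defect} of $M$ and $N$, and the set of degrees which it affects, by
\[
\delta(M,N)=\ch M\ch N-\ch(M*N)\geq0,\qquad D(M,N)=\supp\delta(M,N)+Q^+.
\]

\begin{thm}\label{trunc}
Let $M,N$ be simple, at least one of them real, and let $S$ be a lower set.
\begin{enumerate}[(i)]
\item $R_{N,M}$ is regular on $S$ if and only if $(N\ox M)_S\subset U(v_N\ox v_M)$. In that case $R_{N,M}(1)$ has rank $\dim(M*N)_\beta$ in each degree $\beta\in S$.
\item $S\cap D(M,N)=\emptyset$ if and only if $R_{N,M}$ and $R_{M,N}$ are both regular on $S$.
\item Suppose $N$ is thin. Then $R_{N,M}$ is regular on $S$ if and only if $o(v,m_M)\leq0$ for all monomials of $\chi_q(N)$ with degree in $S$. The same condition for $\overline m_N,\overline m_M$ is equivalent to the regularity of $R_{M,N}$ on $S$.
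\end{enumerate}
\end{thm}
We prove this in Appendix \ref{app}. Part (i) is a truncated form of a theorem of \cite{KKKO}, whose argument we follow. For the relation between pole orders and invariants of cluster algebras, see \cite{CFM}.

\subsection{Affinizations}
An \emph{affinization} of a dominant weight $\la$ is a module $L(m)$ of highest weight $\la$. Two are \emph{equivalent} if they are isomorphic over $U_q(\g)$, and there are finitely many classes. In Chari's order, $V'\leq V$ if every maximal weight at which the $U_q(\g)$-multiplicities differ has the smaller multiplicity in $V'$. The \emph{minimal affinizations} are the minimal elements \cite{C95}.

By unitriangularity one may use weight multiplicities instead. When comparing $V'$ with $V$, we call $\beta$ a \emph{gain} if $\dim V'_\beta<\dim V_\beta$, and a \emph{loss} if $\dim V'_\beta>\dim V_\beta$. Then
\begin{equation}\label{order}
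V'\leq V\iff\text{every loss is above a gain.}
\end{equation}
It suffices to check losses with connected support, because by restriction a minimal degree in which the characters differ has connected support.

\section{Configurations in type D}\label{sec:conf}
\subsection{Notation}
From now on, except in Section \ref{sec:three} and the appendix, $\g$ is of type $D_n$, $n\geq4$. We denote the spin nodes $n-1,n$ by $+,-$, and $\s,\tau$ always stand for these two nodes in some order. The node $n-2-j$ is said to have \emph{depth} $j$. Let $\rho_\s(j)$ be the path from $\s$ to the node of depth $j$, and for $1\leq t<n/2$ let
\[
\gamma_t=t(\alpha_++\alpha_-)+\sum_{j=0}^{2t-2}(2t-1-j)\alpha_{n-2-j}.
\]
We fix an irregular weight
\[
\la=\la_+\omega_++\la_-\omega_-+\sum_{k=1}^K\omega_{n-2-d_k},\qquad \la_\pm,K\geq1,\quad 1\leq d_1\leq\dots\leq d_K\leq n-3,
\]
and put
\[
x_k=k+d_k+1,\quad \nu_k=\#\{j\geq k:d_j=d_k\},\quad d=d_1,\quad \ell=\nu_1,\quad \mu=\min(\la_+,\la_-),
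\]
and $\theta=\rho_+(d)\vee\rho_-(d)$. We call $\la$ \emph{narrow} if $\ell=K$, that is, if its support has three nodes. Otherwise it is \emph{wide}, and we put $d'=d_{\ell+1}$.

\subsection{Configurations}
A \emph{configuration} is a pair $p=(p_+,p_-)$ of complex numbers, each taken only up to the value of $q^{2p_\s}$. Its three \emph{blocks}, and its module, are
\[
W_0=L\Big(\prod_{k=1}^KY_{n-2-d_k,\,2k+d_k+1}\Big),\qquad W_\s=L\Big(\prod_{s=1}^{\la_\s}Y_{\s,\,2p_\s+2s}\Big),\qquad L(p)=W_0*W_+*W_-.
\]
Chari and Pressley showed that a minimal affinization is minimal over each of the three arms of the diagram, and they classified the minimal affinizations in type A (\cite{CP96a}; see also \cite{MP2}). In our notation their results say that \emph{every minimal affinization of $\la$ is some $L(p)$, up to shift and reflection.}

Over a subdiagram of type A the block $W_0$ is an evaluation module, so it is irreducible for the quantum group of finite type. The blocks $W_\pm$ have this property over every subdiagram \cite{C01}.

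The \emph{mirror image} $p^*$ of $p$ is given by $p^*_\s=\ell+d+1-\la_\s-p_\s$. It is the reflection of the spin strings in the centre of the string of depth $d$. Hence $\ch L(p^*)=\ch L(p)$ if $\la$ is narrow. If $\la$ is wide, this holds in the degrees whose support misses the node of depth $d'$.

\subsection{Contacts}
To each pair of blocks we attach a \emph{contact} in $Q^+\cup\{\infty\}$, where $\infty$ is the largest element. When the contact is finite, we also say which block is on the left.

The contact $f_\s=f_\s(p)$ of $W_0$ and $W_\s$ is finite in the following two cases only.
\begin{itemize}
\item \emph{Left contact:} $p_\s=r-\la_\s-1$ for an integer $1\leq r\leq\min(\la_\s,K)$. We write $p_\s=\sL_r$. Then $f_\s=\rho_\s(d_1)+\dots+\rho_\s(d_r)$, and $W_\s$ is on the left of $W_0$.
\item \emph{Right contact:} $p_\s=x_k$ with $\nu_k\leq\la_\s$. Then $f_\s=\nu_k\rho_\s(d_k)$, and $W_\s$ is on the right of $W_0$. If $d_k>d$ the contact is called \emph{outer}. Otherwise $p_\s=\ell+d+2-r$ with $r=\nu_k$, and we write $p_\s=\sR_r$.
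\end{itemize}
The \emph{size} of $f_\s$ is its coefficient of $\alpha_\s$. A finite $f_\s$ determines $p_\s$, except that the mirror positions $\sL_r$ and $\sR_r$ have the same contact.

For the contact $g=g(p)$ of $W_+$ and $W_-$, consider the gap $e_\s=p_\tau-p_\s-\la_\s-1$. If it is an integer, let $t$ be the least positive integer such that $c:=2t-1-e_\s$ is positive. If $c\leq\mu$ and $2t-2<d$, then $g=c\gamma_t$ and $W_\s$ is on the left of $W_\tau$. In this situation
\begin{equation}\label{gap}
e_\s<d,\qquad p_\s<p_\tau,\qquad p_\s+\la_\s<p_\tau+\la_\tau,
\end{equation}
so it occurs for at most one $\s$. If it occurs for neither, $g=\infty$. A finite $g$ determines the gap, and so by symmetry it determines $\ch(W_+*W_-)$.

\begin{prop}\label{contacts}
Let $X,Y$ be two blocks. If their contact $\beta$ is finite and $X$ is on the left of $Y$, then $D(X,Y)=\beta+Q^+$ and $R_{Y,X}$ is regular. If their contact is infinite, then every element of $D(X,Y)$ is strictly above $\theta$.
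\end{prop}
This is proved in Section \ref{sec:piles}. Over the subdiagram $I\setminus\{\tau\}$, of type A, the positions for which $W_0\ox W_\s$ is reducible were found in \cite{MP1}.

The smallest possible contacts, $\rho_\pm(d)$ and $\gamma_1$, are called \emph{tight}. We write $\cc(p)=(f_+,f_-,g)$, order such triples componentwise, and call $p$ a \emph{triangle} if all three entries are finite.

\section{The classification}\label{sec:main}
\subsection{Main result}
Consider the following configurations, for either choice of $\s$.
\begin{enumerate}[(I)]
\item $p_\s=\sL_1$, and either $p_\tau=\sR_1$ or $p_\tau=p_\s-\la_\tau-1$.
\item $p_\s=\sL_1$ and $p_\tau=\sL_1$, with $\la$ wide.
\item $p_\s=\sL_1$ and $p_\tau=\sL_r$, with $\la_\tau+3-r\leq\mu$.
\item $p_\s=\sL_r$ and $p_\tau=\sR_s$, with $r+s+2t=\ell+d+4$ for an integer $1\leq t\leq(d+1)/2$.
\item $p_\s=x_k$ and $p_\tau=x_{k'}$ are right contacts, with $d_k<d_{k'}$ and $g$ finite.
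\end{enumerate}
In types I and II two contacts are tight and the third is infinite. The other types are triangles:
\[
\begin{array}{c|c|c}
\text{type}&g&\text{blocks from left to right}\\\hline
\text{III}&c\gamma_1,\ \ c=\la_\tau+3-r\geq3&W_\s,\ W_\tau,\ W_0\\
\text{IV}&\gamma_t&W_\s,\ W_0,\ W_\tau\\
\text{V}&\text{determined by }e_\s=x_{k'}-x_k-\la_\s-1&W_0,\ W_\s,\ W_\tau
\end{array}
\]

\begin{defn}\label{beats}
Let $p$ be of type IV or V, and $p'$ of type III, IV or V. Then $p'$ \emph{beats} $p$ if $\cc(p')<\cc(p)$ and the following holds for each spin node $\s$: if $f_\s(p')=f_\s(p)$ and $g(p')=g(p)$, then either $W_\s$ is the middle block of $p'$, or $f_\tau(p')\leq f_\s(p)\vee g(p)$.
\end{defn}

\begin{thm}\label{main}
Let $\la$ be an irregular weight in type $D_n$. Up to shift and reflection, the minimal affinizations of $\la$ are exactly the modules $L(p)$ for which $p$ is of type I, II or III, or is of type IV or V and is not beaten.

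Two different configurations in this list give equivalent affinizations if and only if $\la$ is narrow and they are mirror images.
\end{thm}
Section \ref{sec:proof} contains the proof. We first look at some special cases.

\subsection{Weights supported on three nodes}
For narrow weights Definition \ref{beats} can be eliminated.
\begin{cor}\label{narrow}
The classes of minimal affinizations of $\ell\omega_{n-2-d}+\la_+\omega_++\la_-\omega_-$ are:
\begin{enumerate}[(i)]
\item three classes of type I;
\item one class of type III for each $\tau$ and each $r$ with $\la_\tau+3-\mu\leq r\leq\min(\ell,\la_\tau)$;
\item one class of type IV for each triple of positive integers $(r_+,r_-,t)$ with
\[
r_++r_-+2t=\ell+d+4,\qquad 2t\leq d+1,\qquad r_\pm\leq\min\big(\ell,\ \la_\pm,\ \la_\pm+2-\min(t,\mu)\big).
\]
\end{enumerate}
\end{cor}
\begin{proof}
Types II and V are absent. One configuration of type IV cannot beat another, as $r+s+2t$ is constant. We have $c\gamma_1\leq\gamma_t$ if and only if $c\leq t$. So a configuration of type IV with sizes $r_\pm$ is beaten by one of type III precisely when $\la_\tau+3-\min(t,\mu)\leq r_\tau$ for some $\tau$.
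\end{proof}
In type $D_4$ we have $d=t=1$, and the list has the symmetry required by triality; this is the case treated in \cite{CP96b,MP2}. For $\la=3(\omega_1+\omega_5+\omega_6)$ in type $D_6$ there are six classes. The one with $(r_+,r_-,t)=(3,3,2)$ is that of \eqref{d6}.

\subsection{A wide example}
Let $\la=\omega_1+\omega_2+\la_+\omega_4+\la_-\omega_5$ in type $D_5$. Types III and IV need a left contact of size at least $3$, so they are absent. Type V consists of $(p_\s,p_\tau)=(3,5)$ with $\la_\s\leq\la_\tau$, for which $g=\la_\s\gamma_1$. Thus there are seven classes of minimal affinizations if $\la_+=\la_-$, and six otherwise.

\section{Three-term inequalities}\label{sec:three}
In this section $\g$ is any simply-laced simple Lie algebra. For simple modules $X,Y,Z$ put
\[
\Phi=\ch X\ch Y\ch Z-\delta(X,Y)\ch Z-\ch X\,\delta(Y,Z).
\]
In the language of \cite{MY2}, the top, left, right and bottom modules are $T=X*Y*Z$, $L=X*Y$, $R=Y*Z$ and $B=Y$. We have
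\[
\ch L\ch R-\ch T\ch B=\delta(X,Y)\delta(Y,Z)-(\ch T-\Phi)\ch B.
\]
So, outside $D(X,Y)+D(Y,Z)$, comparing $T\ox B$ with $L\ox R$ amounts to comparing $\ch T$ with $\Phi$.

\begin{thm}\label{three}
\begin{enumerate}[(i)]
\item If $X\ox Y$ and $Y\ox Z$ are generated by their highest vectors, then $\ch T\leq\Phi$ outside $D(X,Y)+D(Y,Z)$.
\item Let $Z$ be real and $S$ a lower set disjoint from $D(X,Z)$. If $R_{Z,Y}$ or $R_{Y,Z}$ is regular on $S$, then $\ch T\geq\Phi$ on $S$.
\item In the setting of (ii), let $Y$ be a KR module at the node $i$. Suppose that $R_{X,Y}$ and $R_{Z,Y}$ are both regular, or that $R_{Y,X}$ and $R_{Y,Z}$ are. Let $f$ and $g$ be minimal elements of $D(X,Y)$ and $D(Y,Z)$. Assume that $X,Y$ over $\supp f$, and $Y,Z$ over $\supp g$, are irreducible for the quantum group of finite type. Let $\zeta=\alpha_i$; if $f$ and $g$ are paths starting at $i$, we also allow $\zeta=f\wedge g$. If $f+g-\zeta\in S$, then $\ch T>\Phi$ in that degree.
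\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $N_1\subset X\ox Y$ and $N_2\subset Y\ox Z$ be the maximal submodules. Their characters are the two defects. The module $T$ is a composition factor of $X\ox Y\ox Z/(N_1\ox Z+X\ox N_2)$. It is therefore enough to show that the degree of any non-zero homogeneous $w\in(N_1\ox Z)\cap(X\ox N_2)$ lies in $D(X,Y)+D(Y,Z)$.

Let $S$ be the complement of $D(Y,Z)$. The space $N_2\cap(Y\ox Z_S)$ is $B^+$-stable by \eqref{tri}. Its projection to $v_Y\ox Z$ is zero, because $(N_2)_S=0$. By Lemma \ref{gen}(ii) it vanishes. Hence $w$ has a non-zero component in $X\ox Y\ox Z_\gamma$ for some $\gamma\in D(Y,Z)$. That component lies in $N_1\ox Z_\gamma$, so its degree lies in $D(X,Y)+\gamma$.

(ii) Applying $\vee$ if necessary, we assume that $R_{Z,Y}$ is regular on $S$. We work in the degrees belonging to $S$. By Theorem \ref{trunc}, $R_{Z,X}(1)$ is bijective and $N=\ker R_{Z,Y}(1)$ has character $\delta(Y,Z)$. So the map
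\[
(1\ox R_{Z,X}(1))(R_{Z,Y}(1)\ox1):Z\ox(Y\ox X)\to(Y\ox X)\ox Z
\]
has kernel $N\ox X$. It induces $R_{Z,L}(1)$ on the subquotient $L$ of $Y\ox X$. Passing to a submodule cannot enlarge the kernel, and passing to a quotient cannot enlarge the cokernel. Hence the corank of $R_{Z,L}(1)$ is at most $\delta(Y,Z)\ch X$. By Theorem \ref{trunc}(i) its rank is $\ch T$, and (ii) follows.

(iii) We may assume that $R_{X,Y}$ and $R_{Z,Y}$ are regular. Then $L$ is a submodule of $Y\ox X$, namely the image of $R_{X,Y}(1)$. By the proof of (ii), it suffices to find a vector of degree $f+g-\zeta$ in $N\ox X$ which is not in $Z\ox L$.

Take $0\neq w\in N_g\subset Z\ox Y$. As $g$ is minimal, $w$ is killed by the raising generators of $U_q(\g)$. Therefore the span of its $Z$-components and the span of its $Y$-components are stable under these generators. By irreducibility the first span contains $v_Z$, so the second contains a non-zero vector of degree $g$. This vector can be raised to $v_Y$ one simple root at a time, and on the way it must pass through degree $\alpha_i$. If $g$ is a path starting at $i$, it must pass through every initial segment of $g$, since these are the only degrees of $Y$ below $g$. Thus $w$ has a non-zero component in $Z\ox Y_\zeta$. Note that $\dim Y_\zeta=1$.

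Now take a non-zero linear form $\xi$ on $(Y\ox X)_f$ vanishing on $L_f$, and extend it by zero to the other degrees. As $f$ is minimal, $\xi$ vanishes on the images of the lowering generators of $U_q(\g)$. The dual argument gives $x\in X_{f-\zeta}$ with $\xi(Y_\zeta\ox x)\neq0$. Then $(1\ox\xi)(w\ox x)\neq0$, so $w\ox x\notin Z\ox L$.
\end{proof}

\section{Piles and contacts}\label{sec:piles}
\subsection{The $q$-character of a spin block}
A \emph{box} for $W_\s$ is a triple of integers $(a,b,s)$ with $1\leq a\leq b\leq n-1$ and $1\leq s\leq\la_\s$. If $a<b$, its \emph{node} is the node of depth $b-a-1$. If $a=b$, its node is $\s$ for odd $a$ and $\tau$ for even $a$. Its \emph{label} is
\[
u(a,b,s)=2(p_\s+\la_\s-s)+a+b+1.
\]
A \emph{pile} is a set of boxes closed downwards for the componentwise order. Equivalently, the boundaries of its layers $s=1,\dots,\la_\s$ form a tuple of non-overlapping paths. For a pile $v$, let $v_{i,u}$ be the number of its boxes with node $i$ and label $u$.

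The next lemma is a form of the known tableau formula for spin KR modules (see \cite{KNS}). We include a proof.
\begin{lem}\label{spin}
The module $W_\s$ is thin, and $\chi_q(W_\s)=m_{W_\s}\sum_v\prod A_{i,u}^{-v_{i,u}}$, summed over all piles.
\end{lem}
\begin{proof}
Fix a node $i$, and fix the heights of the columns $(a,b)$ at the other nodes. The columns at $i$ form a chain. Between two consecutive members lie exactly two columns at nodes adjacent to $i$. One such column comes before the first member (for $i=\s$ its role is played by $m_{W_\s}$), and at most one after the last. So the height $h$ of each column at $i$ varies independently in an interval $[h_0,h_1]$. By the definition of $A_{j,u}$, the part of the monomial in the variables $Y_{i,\bullet}$ is the product over these columns of
\[
\prod_{s=h+1}^{h_1}Y_{i,u(a,b,s)-1}\prod_{s=h_0+1}^{h}Y_{i,u(a,b,s)+1}^{-1}.
\]
The sum over $h$ is the $q$-character of a KR module of type $A_1$. Hence our sum is in the kernel of each screening operator, and so in the image of $\chi_q$ \cite{FM}.

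In a non-empty pile, a box with the largest label $u$ gives an uncancelled factor $Y_{i,u+1}^{-1}$. Thus $m_{W_\s}$ is the only dominant monomial. Since $W_\s$ is special, and elements of the image of $\chi_q$ are determined by their dominant monomials, the formula follows. Finally, the numbers $u(a,b,1)-2h$ increase strictly along the chain, and their multiset is determined by the $v_{i,u}$. So different piles give different monomials.
\end{proof}

\subsection{Proof of Proposition \ref{contacts}}
We apply Theorem \ref{trunc} with $N=W_\s$ and $M$ another block. There are two functions on piles to consider: $o$, given by \eqref{o}, which governs $R_{N,M}$; and $\bar o$, its analogue for the reflected monomials, which governs $R_{M,N}$. The set $D(M,N)$ consists of the elements above the degree of some pile on which $o$ or $\bar o$ is positive. Both functions vanish if the relative position of the blocks is not an integer, so we assume that it is.

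\subsubsection*{The block $M=W_0$}
Let $[a,j,s]$ be $1$ if the pile contains the box $(a,a+j+1,s)$, and $0$ otherwise. Comparing labels, we find that $o$ and $\bar o$ both have the form
\begin{equation}\label{sum}
\sum_{a\geq1}\sum_{k=1}^K\big([a,d_k,s]-[a,d_k,s-1]\big).
\end{equation}
For $o$ we have $s=a+r-k$, where $r=p_\s+\la_\s+1$. For $\bar o$ we have $s=a+x_k-p_\s$. A summand can be positive only if $s=1$. Note also that $[a,d_k,1]=1$ with $a\geq2$ forces the degree of the pile to be strictly above $\theta$.

Suppose $o>0$, and choose $a$ for which the inner sum is positive. Its only positive summand has $k=\kappa:=a+r-1$, so none is negative. By descending induction, $[a,d_k,\kappa+1-k]=1$ for all $k\leq\kappa$. In particular $r\leq\kappa\leq\min(\la_\s,K)$, and $p_\s<0$. If $r\leq0$ then $a\geq2$. If $r\geq1$ then $p_\s=\sL_r$, and $[1,d_k,r+1-k]=1$ for all $k\leq r$. Conversely, when $p_\s=\sL_r$ the smallest pile with this property has degree $f_\s$ and $o=1$.

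Suppose $\bar o>0$. A positive summand has $x_k=p_\s+1-a$, so $p_\s>0$, and $a\geq2$ unless $p_\s$ is one of the $x_k$. Let then $p_\s=x_k$, and put $\kappa=k+\nu_k-1$. Write \eqref{sum} as $\sum_j(P_j-P'_j)$, where
\[
P_j=\sum_a[a,d_j,a+x_j-p_\s],\qquad P'_j=\sum_a[a,d_j,a+x_j-p_\s-1].
\]
For $j>\kappa$ we have $s\geq2$, so $P_j\leq P'_j$. For $j<\kappa$ we claim $P_j\leq P'_{j+1}$. Put $\epsilon=d_{j+1}-d_j$. Either $\epsilon=0$ or $x_{j+1}\leq p_\s$, and in both cases every box $(a,b,s)$ counted by $P_j$ has $a>\epsilon$. The box $(a-\epsilon,b,s)$ is then counted by $P'_{j+1}$, which proves the claim.

Therefore $0<\bar o\leq P_\kappa$. This gives $[a,d_k,a+\nu_k-1]=1$ for some $a$, and hence $[1,d_k,\nu_k]=1$ and $\nu_k\leq\la_\s$. Conversely, for a right contact the smallest pile with $[1,d_k,\nu_k]=1$ has degree $f_\s$ and $\bar o=1$. The sign of $p_\s$ shows that $o$ and $\bar o$ cannot both take positive values. This proves the proposition for $W_0$ and $W_\s$.

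\subsubsection*{The block $M=W_\tau$}
Let $[a,s]$ be $1$ if the pile contains $(a,a,s)$, and $0$ otherwise. The sum \eqref{o} telescopes to
\[
o=\sum_{j\geq1}\big([2j,\,2j-1-e_\s]-[2j,\,2j-1-e_\s-\la_\tau]\big).
\]
A positive summand has $1\leq2j-1-e_\s\leq\mu$. With $t$ and $c$ as in the definition of $g$, it follows that $c\leq\mu$ and that the pile contains $(2t,2t,c)$. Conversely, if $c\leq\mu$ and $2t<n$, the smallest pile containing this box has degree $c\gamma_t$ and $o=1$. If $2t-2\geq d$, this degree is strictly above $\theta$.

The function $\bar o$ is given by the same formula with $e_\tau$ in place of $e_\s$. Since $e_++e_-=-\la_+-\la_--2$, at most one gap is $\geq1-\mu$. So again only one of the two functions takes positive values. \qed

\medskip
The same computation applies over any connected subdiagram containing the contact: one keeps only the piles supported on it.

\section{Proof of Theorem \ref{main}}\label{sec:proof}
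We first turn Theorem \ref{three} into rules for comparing configurations. We then exclude all configurations outside the five types, and finally compare those which remain. Gains and losses always refer to $L(p')$ compared with $L(p)$.

\subsection{Comparison of configurations}
If $\beta$ has connected support and is not above $\theta$, then its support meets the supports of the highest weights of at most two blocks $X,Y$. By restriction, $\dim L(p)_\beta=\dim(X*Y)_\beta$. We shall use this without comment. For instance, if a contact of $p'$ is strictly smaller than the corresponding contact of $p$, then it is a gain.

\begin{lem}\label{mirror}
Let $\la$ be wide, and let $W_\s$ and $W'_\s$ be in the positions $\sR_r$ and $\sL_r$. The support of $\ch(W_0*W_\s)-\ch(W_0*W'_\s)$ has least element $\varphi=r\rho_\s(d)\vee\rho_\s(d')$, and the coefficient there is positive.
\end{lem}
\begin{proof}
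A minimal element of the support has connected support. It is above $f=r\rho_\s(d)$ by Proposition \ref{contacts}, and it involves the node of depth $d'$ by mirror symmetry. So it is above $\varphi$.

To find the sign at $\varphi$ we work over $\supp\varphi$, which is of type A. There $W_0=X*Y$, where $X$ and $Y$ are the KR modules of depths $d'$ and $d$. Let $h$ be the path joining their nodes. As $X$ sits at an end node, its $q$-character is that of Lemma \ref{spin} with only the boxes $a=1$, and we can apply Theorem \ref{trunc} with $N=X$, $M=Y$. The function $o$ vanishes, and $\bar o>0$ exactly when the first layer reaches the node of $Y$. Thus $R_{X,Y}$ is regular and $D(X,Y)=h+Q^+$.

The series $\Phi$ is the same for $Z=W_\s$ and for $Z=W'_\s$, by symmetry. We have $\varphi=f+h-\alpha_{n-2-d}$, so Theorem \ref{three}(i) gives $\ch(W_0*W'_\s)\leq\Phi$ in degree $\varphi$. Next apply Proposition \ref{contacts} with $X$ in place of $W_0$, which replaces $p_\s$ by $p_\s-\ell=d+2-r$. This is not a right contact, and if it is a left contact its size is $\la_\s+d+3-r>1$. Hence $\varphi\notin D(X,W_\s)$, and Theorem \ref{three}(iii) gives $\ch(W_0*W_\s)>\Phi$ in degree $\varphi$.
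\end{proof}

\begin{lem}\label{tight}
Suppose that in both $p$ and $p'$ the same block $Y$ has tight contact with the other two, and that it lies between them in $p'$ but not in $p$. If the third contact of $p$ is infinite, then $\theta$ is a gain and there is no loss below it.
\end{lem}
\begin{proof}
Over $\supp\theta$ all three blocks are KR modules, and $\Phi$ is the same for $p$ and $p'$ by symmetry. The tight contacts $f,g$ are paths starting at the node of $Y$, with $f+g-f\wedge g=\theta$. Apply Theorem \ref{three}(i) to $p'$, and (ii), (iii) to $p$.
\end{proof}

Call the pair $(p',p)$ \emph{admissible} if $\cc(p')\leq\cc(p)$ and, in case $\la$ is wide, there is no $\s$ with $p'_\s=\sR_r$ and $p_\s=\sL_r$ for the same $r$.

\begin{lem}\label{compare}
\begin{enumerate}[(i)]
\item If $L(p')\leq L(p)$, then $(p',p)$ is admissible.
\item Let $p$ be a triangle and $(p',p)$ admissible. Suppose that $\cc(p')$ and $\cc(p)$ differ in at least two entries, or that they differ in one entry and the join of the other two is above a gain. Then $L(p')<L(p)$.
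\end{enumerate}
\end{lem}
\begin{proof}
(i) A finite contact of $p$ which is not above the corresponding contact of $p'$ is a loss with no gain below it, by Proposition \ref{contacts}. If $p'_\s=\sR_r$ and $p_\s=\sL_r$, the same is true of the degree $\varphi$ of Lemma \ref{mirror}.

(ii) Let $S$ be the set of degrees which are above no gain. If two blocks have the same contact in $p$ and $p'$, then the character of their $*$-product is the same on $S$ for both configurations, by symmetry or by Lemma \ref{mirror}. If they have different contacts, then the contact in $p$ is not in $S$.

Let $\beta\in S$. By hypothesis, $\beta$ is above at most one contact of $p$. Apply Theorem \ref{three}(ii) to the degrees $\leq\beta$, with $X=W_0$ and with $Z$ a spin block whose contact with $W_0$ is not below $\beta$. If $\beta$ is above no contact, we find that $\dim L(p)_\beta$ is that of the full tensor product. If it is above the contact of $X',Y'$, we find $\dim L(p)_\beta\geq\dim((X'*Y')\ox Z')_\beta$, where $Z'$ is the third block. The right side is the same for $p'$, and is an upper bound for $\dim L(p')_\beta$. So $\beta$ is not a loss. As there is a gain, \eqref{order} gives $L(p')<L(p)$.
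\end{proof}

\begin{lem}\label{reflect}
Let $\la$ be wide and $p_\s=\sR_1$. If $f_\tau(p)=\infty$ or $p_\tau=\sR_r$, then $L(p^*)<L(p)$.
\end{lem}
\begin{proof}
By Lemma \ref{mirror}, $\rho_\s(d')$ is a gain. A loss must involve the node of depth $d'$. If it has connected support and is not above $\rho_\s(d')$, it therefore misses $\s$. There is no such loss if $f_\tau(p)=\infty$. If $p_\tau=\sR_r$, any such loss is above a gain by Lemma \ref{mirror}.
\end{proof}

\subsection{Reduction to the five types}
\begin{prop}\label{five}
If $L(p)$ is minimal, then $p$ is of one of the types I--V, or $\la$ is narrow and $p^*$ is.
\end{prop}
\begin{proof}
\emph{Suppose first that two blocks $X,Z$ have infinite contact,} and let $Y$ be the third. If the contact of $X$ and $Y$ is not tight, let $p'$ be obtained by shifting $X$ into tight contact with $Y$, keeping the relative position of $Y$ and $Z$. This tight contact is a gain. A degree with connected support which is not above it involves only $Y,Z$, or only $X,Z$. In the first case nothing has changed, and in the second $p$ has no defect. So $L(p')<L(p)$. The same applies to $Z$, and we conclude that both contacts of $Y$ are tight.

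Suppose $Y$ is not between $X$ and $Z$. If $p=(\sL_1,\sL_1)$, then either $p$ is of type II, or $\la$ is narrow and we replace $p$ by $p^*$. In the remaining cases there is a $p'$ of type I with the same tight contacts such that $(p',p)$ is admissible. By Lemma \ref{tight}, $\theta$ is a gain. A loss with connected support which is not above $\theta$ can only come from a pair $p_\s=\sR_1$, $p'_\s=\sL_1$, and is then above a gain by Lemma \ref{mirror}. So $L(p')<L(p)$.

If $Y$ is between $X$ and $Z$, then either $p$ is of type I, or $p_\s=\sR_1$, $f_\tau=\infty$ and $p^*$ is of type I. In the latter case $\la$ is narrow, by Lemma \ref{reflect}.

\emph{Now let $p$ be a triangle,} with $W_\s$ on the left of $W_\tau$ and $g=c\gamma_t$. By \eqref{gap} there are three cases. In each we use Lemma \ref{compare}(ii) with two entries decreased.

Let $p_\s=\sL_s$ and $p_\tau=\sL_r$. Then $t=1$ and $c=s+\la_\tau+2-r\geq3$. If $s>1$, lowering $p_\s$ by $1$ decreases $f_\s$ and $g$. So $s=1$, and $p$ is of type III.

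Let $p_\s=\sL_r$, and let $p_\tau$ be a right contact. Then $r=p_\tau-e_\s$, and this is at least $3$ for every right contact position, by \eqref{gap}. If $f_\tau$ is outer, shifting both spin blocks until $p_\tau=\sR_1$ decreases $f_\s$ and $f_\tau$. So $p_\tau=\sR_s$ for some $s$. If $e_\s$ is negative or odd, then $c\geq2$, and lowering $p_\s$ by $1$ decreases $f_\s$ and replaces $g$ by $(c-1)\gamma_t$. So $e_\s=2t-2$, and $p$ is of type IV.

Finally let $p_\s=x_k$ and $p_\tau=x_{k'}$, with $k<k'$. If $d_k<d_{k'}$, then $p$ is of type V. Otherwise $t=1$ and $\nu_k-\nu_{k'}=\la_\s+2-c$. Put $r=\nu_k-\nu_{k'}+1$. The configuration $p'_\tau=\sL_1$, $p'_\s=\sL_r$ is of type III and has the same $g$. Since $r\leq\nu_k$ we have $d_r\leq d_k$, so $\cc(p')\leq\cc(p)$. If $d_k>d$ or $\nu_{k'}>1$, both $f_\s$ and $f_\tau$ have decreased. If not, then $p_\tau=\sR_1$ and $p'=p^*$, and $\la$ is narrow by Lemma \ref{reflect}.
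\end{proof}

\subsection{Minimality}
\begin{prop}\label{first}
If $p$ is of type I, II or III and $L(p')\leq L(p)$, then $p'=p$, or $\la$ is narrow and $p'=p^*$.
\end{prop}
\begin{proof}
We have $p_\s=\sL_1$. By Lemma \ref{compare}(i), after replacing $p'$ by its mirror image if necessary in the narrow case, $p'_\s=\sL_1$. In type II the same lemma gives $p'_\tau=\sL_1$.

In type I, the second tight contact of $p$ is tight in $p'$ too. This leaves one possibility other than $p'=p$: it is $p'_\tau=\sL_1$ if $p_\tau=\sR_1$, and $p'_\tau=1$ otherwise. The third contact of this $p'$ is infinite, and Lemma \ref{tight}, with $p$ and $p'$ exchanged, excludes it.

In type III, $p'$ is a triangle. By \eqref{gap}, $p'_\tau$ is a left contact $\sL_{r'}$, and $W_\s$ is on the left of $W_\tau$. Then $\cc(p')\leq\cc(p)$ gives $r'\leq r$ and $\la_\tau+3-r'\leq\la_\tau+3-r$. So $r'=r$.
\end{proof}

\begin{prop}\label{last}
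Let $p$ be of type IV or V, and $p'\neq p$ of type III, IV or V. If $\la$ is narrow, assume also $p'\neq p^*$. If $p'$ beats $p$, then $L(p')<L(p)$. Otherwise $L(p')\not\leq L(p)$.
\end{prop}
\begin{proof}
By Lemma \ref{compare}(i) we may assume $\cc(p')\leq\cc(p)$.

If both are of type IV, then $\cc(p')=\cc(p)$, because $r+s+2t$ is constant. So $p'=p^*$ and $\la$ is wide. The pair is not admissible, and $p'$ does not beat $p$, as required. We exclude this case from now on.

An outer contact occurs only in type V. It is never equal to a left contact, and never below the contact of a position $\sR_s$. It follows that $(p',p)$ is admissible. Also $\cc(p')\neq\cc(p)$, since types III and IV have different $g$, and in type V the contacts determine the configuration. If the triples differ in two or more entries, then $p'$ beats $p$ and Lemma \ref{compare}(ii) applies. Two cases remain.

\emph{Only $g$ differs.} Then $p'$ beats $p$. Neither configuration is of type V, since otherwise both would be, and $p'=p$. So $p$ is of type IV and $p'$ of type III. One of $f_\pm$ has size $1$, and the left contact of $p$ has size at least $3$. Hence $p_\tau=\sR_1$, $p'_\tau=\sL_1$, and $p_\s=\sL_r$ with $r=\ell+d+3-2t>\ell$. In particular $\la$ is wide. By Lemma \ref{mirror}, $\rho_\tau(d')$ is a gain, and it lies below $f_+\vee f_-$. So Lemma \ref{compare}(ii) applies.

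\emph{Only $f_\tau$ differs,} where $\tau$ is now either spin node. Write $f=f_\s$ and $g$ for the common contacts. The degree $f_\tau(p')$ is a gain. If it is below $f\vee g$, then $p'$ beats $p$ and Lemma \ref{compare}(ii) applies. Assume that it is not. Then
\begin{equation}\label{notbelow}
f_\tau(p')\not\leq f+g,\qquad\text{and so also}\qquad f_\tau(p)\not\leq f+g.
\end{equation}
Indeed, $f$ vanishes at $\tau$, and $g$ vanishes at depths $\geq d$, while $f_\tau(p')$ is constant on the depths $0,\dots,d$, as is $f$. So $f_\tau(p')\leq f+g$ would imply $f_\tau(p')\leq f\vee g$.

We claim that $W_\s$ is the middle block of exactly one of $p,p'$.
\begin{itemize}
\item If $p$ is of type IV, then $p'$ is of type V, because $g$ is the same. Its outer contact $f_\tau(p')$ is the only one that differs from those of $p$, so its middle block is $W_\s$.
\item If both are of type V, they have the same $p_\s$ and the same gap. So $W_\tau$ is on opposite sides of $W_\s$ in the two configurations.
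\item If $p$ is of type V and $p'$ is not, then $f$ is not outer, so $W_\s$ is the middle block of $p$. Were it the middle block of $p'$ too, $p'$ would be of type III with $f_\tau(p')=\rho_\tau(d)\leq f\vee g$.
\end{itemize}

Apply Theorem \ref{three} to $W_0,W_\s,W_\tau$, with $Y=W_\s$, and put $\varphi=f+g-\alpha_\s$. By symmetry and Lemma \ref{mirror}, the series $\Phi$ of $p$ and of $p'$ agree in degrees $\leq\varphi$, and in all degrees which are above no gain. The configuration with $W_\s$ in the middle has character $\leq\Phi$ in the degrees not above $f+g$. The other one has character $\geq\Phi$ in the degrees not above its contact $f_\tau$. By \eqref{notbelow} these include $\varphi$, where the inequality is strict.

If $W_\s$ is the middle block of $p$, then $\varphi$ is a loss with no gain below it, so $L(p')\not\leq L(p)$. This is the case in which $p'$ does not beat $p$. If $W_\s$ is the middle block of $p'$, then $\varphi$ is a gain. A degree which is above no gain is then above neither $f+g$ nor $f_\tau(p)$, so $\ch L(p')\leq\Phi\leq\ch L(p)$ there. Hence $L(p')<L(p)$.
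\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{five}, every minimal affinization is of one of the five types, up to shift and reflection. Since there are finitely many classes, an affinization which is not minimal lies strictly above one of these. Types I, II and III are therefore minimal, by Proposition \ref{first}. By Lemma \ref{compare}(i), only a triangle can lie below a triangle. So Proposition \ref{last} shows that a configuration of type IV or V is minimal exactly when it is not beaten. The same two propositions give the statement on equivalence.
\end{proof}

\appendix
\section{On truncated tensor products}\label{app}
\begin{proof}[Proof of Theorem \ref{trunc}]
(i) Let $C=U(v_N\ox v_M)$. Suppose $C$ contains $(N\ox M)_S$. Choose homogeneous $u_j\in U$ such that the vectors $u_j(v_N\ox v_M)$ form a basis of this space. They still form a basis of $(N_z\ox M)_S$ for $z$ near $1$. Their images $u_j(v_M\ox v_N)$ are regular in $z$, so $R_{N,M}$ is regular on $S$. In particular, for a real module $N$, the map $R_{N,N}$ is regular and $R_{N,N}(1)$ is the identity.

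Conversely, let $R_{N,M}$ be regular on $S$, and suppose $N$ is real. The map
\[
(1\ox R_{N,M}(z))(R_{N,N}(z)\ox1)
\]
sends $N\ox C$ to $C\ox N$. Apply it to $w\ox v_N\ox v_M$ with $w\in N_S$, and let $z\to1$. The result is $w\ox v_M\ox v_N$, so $w\ox v_M\in C$. By Lemma \ref{gen}(i), $C$ contains $(N\ox M)_S$. If instead $M$ is real, the corresponding map $C\ox M\to M\ox C$ gives $v_N\ox M_S\subset C$, with the same conclusion.

It follows that, in the degrees belonging to $S$, the image of $R_{N,M}(1)$ is $C'=U(v_M\ox v_N)$. The transpose $R_{M^\vee,N^\vee}$ is also regular on $S$. So the highest vector of $(M\ox N)^\vee$ generates all degrees in $S$. Equivalently, a submodule of $M\ox N$ which misses the highest vector vanishes in those degrees. This applies to the maximal submodule of $C'$, and gives the stated rank.

(ii) If both maps are regular on $S$, they are mutually inverse there, and the defect vanishes on $S$ by (i). Conversely, if the defect vanishes on $S$, then in either order the highest vector generates all degrees in $S$, since the submodule it generates maps onto $M*N$.

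(iii) As $N$ is thin, the condition on $o$ says exactly that $\mathrm{pr}\,R_{N,M}(z)$ has no pole at $z=1$ on $N_S\ox v_M$. This is clearly necessary. Suppose it holds, and that $R_{N,M}$ nevertheless has a pole on $S$. Let $r:(N\ox M)_S\to(M\ox N)_S$ be its leading coefficient. This map commutes with the action of $U$ as long as the initial and final degrees lie in $S$. It sends $N_S\ox v_M$ into $\ker\mathrm{pr}$. By Lemma \ref{gen}(i) and the $B^-$-stability of $\ker\mathrm{pr}$, its whole image lies in $\ker\mathrm{pr}$. The image is $B^+$-stable because $S$ is a lower set. So $r=0$ by Lemma \ref{gen}(ii), a contradiction.

The last assertion follows by transposition. Here $N^\vee$ is thin: it is the pull-back by the Cartan involution of the dual of $N$, the dual differs from $N$ by a shift and a diagram automorphism, and all three operations preserve the subalgebra generated by the $k_i^{\pm1}$ and $h_{i,r}$.
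\end{proof}

\end{document}
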